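\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bpr}{\noindent{\sc Proof: }}
\newcommand{\epr}{~\hfill{\rule{1.5mm}{2.4mm}}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Simulation of conditioned diffusions with bounded weights\\
under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bigskip

We consider a diffusion conditioned on its terminal value, and assume H\"ormander's
condition at the terminal point only. We construct a guided diffusion with respect to which
the conditional law has a bounded density, given by the exponential of an ordinary time
integral. The guide is built from the heat kernel of the nilpotent approximation, and every
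valid guide must reproduce this kernel at small scales. In the elliptic case, smoothness can
be replaced by a Dini condition at one point.

\section{Introduction}

We study how to sample a solution of
\begin{equation}\label{eqx}
\dd x_t=b(t,x_t)\dd t+\sigma(t,x_t)\dd w_t,\qquad x_0=u,\qquad 0\le t\le T,
\end{equation}
given that $x_T=v$. Here $x_t\in\R^d$, and $w$ is a Brownian motion in $\R^m$. Such bridges
are what is needed to fill the gaps between discrete observations of $x$. We write
\[
a=\sigma\sigma^*,\qquad \A=\partial_t+b\cdot\nabla+\tfrac12\,\mathrm{tr}(a\nabla^2),
\qquad s=T-t .
\]

By Doob's transform, the bridge has drift $b+a\nabla\log h$, where $h(t,x)$ is the transition
density from $(t,x)$ to $(T,v)$. This function is rarely available. Delyon and Hu \cite{DH},
after Clark \cite{Clark}, use the drift $b-(x-v)/s$ and correct it by a weight. Their main
result \cite[Theorem 5]{DH} requires $b$ and $\sigma$ to be $C^{1,2}$ and bounded with their
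derivatives, and $\sigma^{-1}$ to be bounded; a variant \cite[Theorem 6]{DH} allows unbounded
$b$. The weight is in general unbounded.

Schauer, van der Meulen and van Zanten \cite{SMZ} replace $h$ by the Gaussian transition
density of an auxiliary linear equation. Their method is extended to some hypoelliptic
equations in \cite{BMS,CMS}, under global bounds on the difference between the two equations
and an assumed bound on the unknown transition density. (These two papers also treat partial
observations of $x_T$, which we do not discuss.) This leaves out the diffusions whose
hypoellipticity comes from brackets of the noise. For those, Grong, Habermann and Sommer
\cite{GHS} point to the lack of a guiding term, and learn an approximate one with a neural
network. By a different method, Blanchet, Jin and Liu \cite{BJL} sample the
finite-dimensional marginals of the bridge exactly, for uniformly elliptic $C^1_b$
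coefficients.

\medskip

We shall construct a function $\gamma\ge0$ such that the solution of
\begin{equation}\label{eqy}
\dd y_t=\Big(b+\frac{a\nabla\gamma}{1+\gamma}\Big)(t,y_t)\dd t+\sigma(t,y_t)\dd w_t,
\qquad y_0=u,
\end{equation}
satisfies
\begin{equation}\label{formula}
p\;E[f(x)\,|\,x_T=v]=(1+\gamma(0,u))\,E\Big[f(y)\,1_{\{y_T=v\}}
\exp\int_0^T\frac{\A\gamma}{1+\gamma}(t,y_t)\dd t\Big],
\end{equation}
where $p$ is the density of $x_T$ at $v$, and \emph{the exponential is bounded by a
deterministic constant}. Away from $(T,v)$, the coefficients are only measurable and locally
bounded, and may degenerate. No estimate of the transition density is assumed. There are two
cases.
\begin{itemize}
\item[1.] The coefficients are smooth near $(T,v)$, and satisfy the parabolic H\"ormander
condition at this point, with brackets of any length, the drift included. The exponential is
then bounded below as well (Theorem \ref{main}).
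\item[2.] The matrix $a(T,v)$ is invertible, and $a$ satisfies a Dini condition at $(T,v)$
(Theorem \ref{local}). This condition cannot be weakened. If the coefficients are bounded and
uniformly elliptic, a variant of (\ref{eqy}) reaches $v$ almost surely and keeps a bounded
weight (Theorem \ref{global}).
\end{itemize}

In Case 2, $\gamma$ is elementary. In Case 1 it is obtained by rescaling one probability
density on $\R^d$, which is determined by finitely many Taylor coefficients at $(T,v)$. This
density need not have a closed form, but it cannot be avoided: its logarithmic derivatives
along the noise are a scaling limit of every valid guiding term (Theorem \ref{nec}). In
particular, Gaussian guides fail on the Heisenberg group. For nonlinear Kolmogorov chains the
density is Gaussian, and we obtain the validity of a proposal of the type of \cite{BMS,CMS}
without their global bounds (Proposition \ref{chain}).

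Nilpotent approximation of hypoelliptic kernels is classical \cite{RS,CHT}, and the form of
the weight is that of \cite{SMZ,CMS}. Adding a constant to $\gamma$ resembles the defensive
mixtures of \cite{Hes}. The new point is that this constant yields a deterministic,
integrable bound on the integrand of (\ref{formula}), even near the zeros of $\gamma$.

Sect. 2 contains a Girsanov theorem which holds up to the terminal time. Cases 1 and 2 are
treated in Sect. 3 and Sect. 4. Three technical lemmas are proved in the Appendix.

\section{A Girsanov theorem up to the terminal time}

Throughout, $b$ and $\sigma$ are Borel and locally bounded on $[0,T]\times\R^d$, and $x$ is a
weak solution of (\ref{eqx}) on $[0,T]$. We regard its law $P$ as a measure on
$\Omega=C([0,T);\R^d)$, with coordinate process $x$ and natural filtration $(\F_t)$. On
$\Omega$, the event $\{x_T=v\}$ means that $x_t\to v$ as $t\to T$. Positive constants $c,C$
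may change from line to line.

We first fix the meaning of the conditioning. Let $|B_r|$ be the volume of a ball of radius
$r$. We say that \emph{the pinned measure $\mu$ exists} if $\mu$ is a finite measure on
$\Omega$ such that
\begin{equation}\label{mu}
\mu(f)=\lim_{r\to0}|B_r|^{-1}E[f(x)1_{\{|x_T-v|<r\}}]
\end{equation}
for every $t_0<T$ and every bounded $\F_{t_0}$-measurable $f$. Then $p=\mu(1)$ is the density
of $x_T$ at $v$. If $p>0$, the bridge is $P^v=\mu/p$. The existence of $\mu$ will be part of
our conclusions.

Let $\theta:[0,T)\times\R^d\to\R^m$ be Borel, bounded on compact sets, and orthogonal to
$\ker\sigma$ at each point. The last condition does not restrict $\sigma\theta$, and makes
$\int\theta^*\dd w$ a functional of $x$. We call $\theta$ \emph{admissible} if
\begin{equation}\label{exp}
\exp\Big\{\int_0^t\theta^*(r,x_r)\dd w_r-\frac12\int_0^t|\theta(r,x_r)|^2\dd r\Big\},
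\qquad t<T,
\end{equation}
is a martingale. It is then the density process of a probability $P^\theta$ on $\Omega$,
the law of a solution of (\ref{eqx}) on $[0,T)$ with drift $b+\sigma\theta$. We always mean
this solution; it is the unique strong one when the coefficients are locally Lipschitz.
Admissibility holds if $\theta$ is bounded on each $[0,t]\times\R^d$. It also holds if
$\sigma$ is bounded and $b,\theta$ grow at most linearly on these sets, by Novikov's
criterion on short intervals. See also \cite[Theorem 1]{DH}.

Let $\theta,\theta'$ be admissible, and $L_t=\dd P^\theta/\dd P^{\theta'}$ on $\F_t$. We
recall (see \cite[Chapters III, IV]{JS}) that $L_T=\lim L_t$ exists a.s. under both measures,
that it is finite $P^{\theta'}$-a.s., and that
\begin{equation}\label{leb}
1_{\{L_T<\infty\}}P^\theta=L_TP^{\theta'},\qquad
\{L_T<\infty\}=\Big\{\int_0^T|\theta-\theta'|^2(t,x_t)\dd t<\infty\Big\}
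\quad P^\theta\mbox{-a.s.}
\end{equation}
Finally, if $G>0$ is $C^{1,2}$ and $\theta=\sigma^*\nabla\log G$, It\^o's formula shows that
(\ref{exp}) equals
\begin{equation}\label{psi}
\frac{G(t,x_t)}{G(0,u)\,\Psi^G_t},\qquad\mbox{where}\quad
\Psi^G_t=\exp\int_0^t\frac{\A G}{G}(r,x_r)\dd r .
\end{equation}

\begin{theorem}\label{girsanov}
Let $\gamma\ge0$ be $C^{1,2}$ on $[0,T)\times\R^d$, and vanish for $x$ outside a compact set.
Assume that:
\begin{itemize}
\item[(a)] as $t\to T$, $\gamma(t,\cdot)\to0$ uniformly outside each neighbourhood of $v$;
\item[(b)] for each $f$ as in (\ref{mu}), the limit in (\ref{mu}) exists, is finite, and
equals $\lim_{t\to T}E[f\gamma(t,x_t)]$;
\item[(c)] $\A\gamma\le\kappa(t)(1+\gamma)$, where $\kappa\ge0$ and
$K=\int_0^T\kappa(t)\dd t<\infty$.
\end{itemize}
Put $G=1+\gamma$. Then $\sigma^*\nabla\log G$ is admissible; let $Q$ be the corresponding law,
that of (\ref{eqy}). The limit $\Psi^G_T\in[0,e^K]$ exists, the pinned measure exists, and
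\begin{equation}\label{mugen}
\mu=G(0,u)\,\Psi^G_T\,1_{\{x_T=v\}}\,Q .
\end{equation}
Moreover, $\gamma(t,x_t)\to\infty$ $\mu$-a.e., and the total variation distance on $\F_t$
between $\gamma(t,x_t)P$ and $\mu$ tends to $0$ as $t\to T$.
\end{theorem}

Formula (\ref{formula}) is (\ref{mugen}) in integrated form.

\medskip
\bpr
The function $\sigma^*\nabla\log G$ is bounded on each $[0,t]\times\R^d$. By (c),
$\Psi^G_t\exp(-\int_0^t\kappa)$ is nonincreasing along every path. Hence $\Psi^G_t\le e^K$,
and $\Psi^G_T$ exists. By (\ref{psi}), the density of $P$ with respect to $Q$ on $\F_t$ is
\[
D_t=\frac{G(0,u)\Psi^G_t}{1+\gamma(t,x_t)} .
\]
This is a bounded $Q$-martingale, so $P=D_TQ$ on $\Omega$.

By (b) with $f=1$, $P(x_T=v)=0$. Thus, $Q$-a.s. on $\{D_T>0\}$, the path has a limit different
from $v$, and $\gamma(t,x_t)\to0$ by (a). On $\{D_T=0,\ \Psi^G_T>0\}$ we have
$\gamma(t,x_t)\to\infty$, and so $x_t\to v$ by (a). In these two cases, and trivially on
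$\{\Psi^G_T=0\}$,
\[
\Psi^G_t\,\frac{\gamma}{1+\gamma}(t,x_t)\longrightarrow\Psi^G_T\,1_{\{x_T=v\}} .
\]
The convergence is bounded, and therefore holds in $L^1(Q)$. The left side, multiplied by
$G(0,u)$, is the density of $\gamma(t,x_t)P$ with respect to $Q$ on $\F_t$. Together with (b),
this gives all the assertions.
\epr

{\bf Remark.} Suppose $p>0$. If a path of (\ref{eqy}) is accepted with probability
$e^{-K}\Psi^G_T1_{\{y_T=v\}}$, the accepted path has law $P^v$, and the mean number of trials
is $e^KG(0,u)/p$. Also, (\ref{formula}) with $f=1$ gives a bounded unbiased estimator of $p$.
These statements concern continuous time; we do not study the discretisation of (\ref{eqy}).

\section{Case when H\"ormander's condition holds at $(T,v)$}

\subsection{Construction of the guide}

Put $o=(T,v)$, and let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$. Where the
coefficients are smooth, $\A=V_0+\frac12\sum_{i=1}^mV_i^2$, with
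\[
V_i=\sigma_i\cdot\nabla,\qquad
V_0=\partial_t+\Big(b-\frac12\sum_i(\sigma_i\cdot\nabla)\sigma_i\Big)\cdot\nabla .
\]
By a \emph{bracket} we mean one of $V_0,\dots,V_m$, or an iterated Lie bracket of them.

\medskip
{\bf Assumption 3.1} Near $o$, $b$ and $\sigma$ are restrictions of $C^\infty$ functions on
$\R^{1+d}$, and the values of the brackets at $o$ span $\R^{1+d}$.
\medskip

We give $V_0$ the weight $\ell_0=2$, and the other $V_i$ the weight $\ell_i=1$. Weights add
under bracketing.

Consider smooth local coordinates $(s,z)$ at $o$, with $s=T-t$ and $z(o)=0$, together with
positive integers $n_1,\dots,n_d$. The monomial $s^kz^\beta$ has \emph{degree}
$2k+n\cdot\beta$. A smooth function has \emph{order} $\ge q$ if its Taylor series at $0$
contains no monomial of degree $<q$. For $q\ge0$, Taylor's formula shows that it is then
$O(\rho^q)$, where
\[
\rho=|s|^{1/2}+\sum_j|z_j|^{1/n_j}.
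\]
We also put $N=\sum_jn_j$ and $\delta_\lambda z=(\lambda^{n_j}z_j)_{j\le d}$.

Suppose that $V_iz_j$ has order $\ge n_j-\ell_i$ for all $i\ge0$ and all $j$. Keeping only its
terms of degree $n_j-\ell_i$, we obtain polynomial vector fields
\[
\hat V_0=-\partial_s+\hat b(s,z)\cdot\nabla_z,\qquad \hat V_i=\hat\sigma_i(s,z)\cdot\nabla_z .
\]
We call the coordinates \emph{adapted} if, in addition, the brackets of
$\hat V_0,\dots,\hat V_m$ span $\R^{1+d}$ at $0$. The next lemma is a space-time version of the
existence of privileged coordinates \cite{Bel,BS}. It needs no constant rank hypothesis.

\begin{lemma}\label{chart}
Under Assumption 3.1, adapted coordinates exist.
\end{lemma}

Fix adapted coordinates, and consider the model equation
\begin{equation}\label{model}
\dd\zeta_s=-\hat b(s,\zeta_s)\dd s+\sum_i\hat\sigma_i(s,\zeta_s)\circ\dd w^i_s,
\qquad\zeta_0=0 .
\end{equation}
Its $j$-th line involves only $s$ and the coordinates $k$ with $n_k<n_j$. It is therefore
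solved by successive integrations, and $\zeta_s$ is a finite linear combination of iterated
integrals of time and $w$.

\begin{lemma}\label{density}
For $s>0$, $\zeta_s$ has a density $g(s,z)=s^{-N/2}g_1(\delta_{1/\sqrt s}\,z)$, where $g_1$ is
smooth and bounded. It satisfies $(\hat V_0+\frac12\sum_{i\ge1}\hat V_i^2)g=0$. For every
multi-index $\alpha$ and every $k\ge0$,
\begin{equation}\label{key}
\Big(\frac{\rho}{\sqrt s}\Big)^k|\partial_z^\alpha g|\le
C_{k,\alpha}\;s^{-\frac{n\cdot\alpha}2-\frac14}\;g^{\,1-\frac1{2N}} .
\end{equation}
\end{lemma}

Both lemmas are proved in the Appendix. Let $0\le\chi\le1$ be smooth, equal to $1$ near $o$,
and compactly supported in a neighbourhood of $o$ on which the coordinates and the
coefficients are smooth. Define
\begin{equation}\label{gamma}
\gamma(t,x)=|\det\partial_xz(o)|\;\chi(t,x)\,g\big(T-t,z(t,x)\big).
\end{equation}
The following is our main result.

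\begin{theorem}\label{main}
Let Assumption 3.1 hold. Then
\begin{equation}\label{bound}
|\A\gamma|\le C_0(T-t)^{-3/4}(1+\gamma)\quad\mbox{on }[0,T)\times\R^d
\end{equation}
for some constant $C_0$, and Theorem \ref{girsanov} applies. Thus the pinned measure exists
and (\ref{formula}) holds, with an exponential in $[e^{-K},e^K]$, where $K=4C_0T^{1/4}$.

In particular, $p>0$ if and only if $\{y_T=v\}$ has positive probability. In that case $P^v$
has a density between $e^{-2K}$ and $e^{2K}$ with respect to the law of $y$ given this event.
\end{theorem}

\bpr
We check the three hypotheses of Theorem \ref{girsanov}.

(a) Since $g\le Cs^{-N/2}$, (\ref{key}) shows that $g$ and $\nabla_zg$ are $O(s^k)$ for every
$k$, uniformly on each set $\{\rho\ge\rho_0\}$ with $\rho_0>0$. This gives (a).

(b) The changes of variables $x\mapsto z\mapsto\delta_{1/\sqrt s}z$ show that
$\int\gamma(t,x)\dd x\to1$. Continue $x$ beyond time $T$, using an independent Brownian motion
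and smooth compactly supported coefficients which extend $b,\sigma$ near $o$. Let $f$ be
bounded and $\F_{t_0}$-measurable. By It\^o's formula, the signed measure
$\nu=E[f;x_t\in\dd x]\dd t$ solves $\A^*\nu=0$, in the sense of distributions, on a
neighbourhood of $o$ contained in $\{t>t_0\}$. Here
\[
\A^*=\frac12\sum_{i\ge1}V_i^2+V_0'+c_0,\qquad V_0'=-V_0+\sum_{i\ge1}(\mathrm{div}\,V_i)V_i,
\]
with $c_0$ smooth. H\"ormander's theorem \cite{Hor} says that such an operator is hypoelliptic
on any open set where the Lie algebra generated by $V_0',V_1,\dots,V_m$ has full rank. This
holds near $o$. So $\nu$ has a smooth density $p_f(t,x)$ near $o$. By weak continuity in $t$,
$p_f(t,\cdot)$ is the density of $E[f;x_t\in\dd x]$ near $v$ for every $t$ near $T$. Using
(a), we see that both limits in (b) equal $p_f(o)$.

(c) Put $R_i=V_i-\hat V_i$. This field has no $\partial_s$ component, and $R_iz_j$ has order
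$\ge n_j-\ell_i+1$. Since $g$ is annihilated by the model operator,
\[
\A g=R_0g+\frac12\sum_{i\ge1}(V_iR_i+R_i\hat V_i)g
=\sum_{1\le|\alpha|\le2}c_\alpha\,\partial_z^\alpha g .
\]
For $i\ge1$, the fields $V_i$ and $\hat V_i$ lower orders by at most one, and $R_i$ does not
lower them. Hence $c_\alpha$ is smooth and has order $\ge n\cdot\alpha-1$. On the support of
$\chi$, (\ref{key}) with $k=n\cdot\alpha-1$ gives
\[
|\A g|\le C\sum_\alpha\rho^{\,n\cdot\alpha-1}|\partial^\alpha_zg|
\le Cs^{-3/4}g^{1-\frac1{2N}}\le Cs^{-3/4}(1+g).
\]
The terms of $\A\gamma$ which contain a derivative of $\chi$ vanish near $o$, so they are
bounded by the estimate used for (a). This proves (\ref{bound}). The remaining assertions
follow from (\ref{bound}) and (\ref{mugen}).
\epr

{\bf Remark.} The density $g$ may vanish on an open set. For $\dd x^1=\dd w$,
$\dd x^2=(x^1)^2\dd t$ and $v=0$, the coordinates $z=x$ are adapted with $n=(1,4)$, and
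$\zeta_s=(w_s,-\int_0^sw_r^2\dd r)$. Then $\nabla\log g$ is undefined on a half-plane, while
Theorem \ref{main} applies as it stands.

\subsection{Other proposals}

Theorem \ref{main} allows us to describe all the admissible drifts whose law dominates the
bridge.

\begin{theorem}\label{nec}
Let Assumption 3.1 hold, let $p>0$, and let $\theta$ be admissible. Then $P^v\ll P^\theta$ if
and only if
\begin{equation}\label{crit}
\int_0^T|\theta-\sigma^*\nabla\log(1+\gamma)|^2(t,x_t)\dd t<\infty\qquad P^v\mbox{-a.s.}
\end{equation}
In that case there is a sequence $s_k\to0$ such that, with $\theta$ written in the coordinates
$(s,z)$,
\begin{equation}\label{blow}
\sqrt{s_k}\;\theta_i(s_k,\delta_{\sqrt{s_k}}\,z)\longrightarrow(\hat V_i\log g)(1,z),
\qquad i=1,\dots,m,
\end{equation}
for almost every $z$ with $g_1(z)>0$.
\end{theorem}

\bpr
The measure $P^v$ is equivalent to $1_{\{x_T=v\}}Q$, so the first assertion follows from
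(\ref{leb}).

Let $\xi_s=\delta_{1/\sqrt s}\,z(t,x_t)$, with $\xi_s=0$ outside the coordinate domain. By (a),
the continuity of the density of $x_t$ near $o$, and a change of variables, the image of
$\gamma(t,x_t)P$ under $\xi_s$ converges in total variation to $p\,g_1(z)\dd z$. By the last
assertion of Theorem \ref{girsanov}, the law of $\xi_s$ under $P^v$ converges in total
variation to $g_1(z)\dd z$.

Assume (\ref{crit}), and write the integral as $I=\int_0^T\Delta_s\,\dd s/s$. For every $M$,
we have $\int_0^TE^v[1_{\{I\le M\}}\Delta_s]\dd s/s\le M$. Hence
$\liminf_{s\to0}E^v[1\wedge\Delta_s]\le P^v(I>M)$, and letting $M\to\infty$ shows that
$\Delta_s\to0$ in probability along some sequence. Along this sequence, the functions
\[
z\mapsto\sqrt s\,\big(\theta_i-V_i\log(1+\gamma)\big)(s,\delta_{\sqrt s}z)
\]
tend to $0$ in measure for $g_1\dd z$, and so almost everywhere along a subsequence.
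Finally, if $g_1(z)>0$, then $\gamma\to\infty$ at the points $(s,\delta_{\sqrt s}z)$, and at
these points
\[
\sqrt s\,V_i\log g=\sum_js^{(1-n_j)/2}(V_iz_j)\,\partial_j\log g_1(z)
\longrightarrow\hat\sigma_i(1,z)\cdot\nabla\log g_1(z).
\]
This gives (\ref{blow}).
\epr

\paragraph{Example (Heisenberg group).}
Let $V_0=\partial_t$, $V_1=\partial_1-\frac12x^2\partial_3$,
$V_2=\partial_2+\frac12x^1\partial_3$ and $u=v=0$. The coordinates $z=x$ are adapted with
$n=(1,1,2)$, and $\hat V_i=V_i$. L\'evy's area formula (see \cite{Gav}) gives
\[
g_1(z)=\frac1{4\pi^2}\int_\R\frac{\lambda/2}{\sinh(\lambda/2)}
\exp\Big\{\mathrm i\lambda z_3-\frac{z_1^2+z_2^2}{2}\,\frac\lambda2\coth\frac\lambda2\Big\}
\dd\lambda,\qquad g_1(0,0,z_3)=\frac1{4\cosh^2\pi z_3}.
\]
In particular $p>0$. The same function serves in (\ref{gamma}) for every equation with this
model.

Suppose that $\theta$ is admissible, that $P^v\ll P^\theta$, and that $\theta(t,\cdot)$ is a
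polynomial of degree bounded independently of $t$. By (\ref{blow}), $V_1\log g_1$ and
$V_2\log g_1$ are polynomials on $\{g_1>0\}$. So is $\partial_3\log g_1=[V_1,V_2]\log g_1$.
But this function equals $-2\pi\tanh\pi z_3$ on the vertical axis, a contradiction.
Consequently no admissible guide $\theta=\sigma^*\nabla\log\tilde h$, with $\tilde h$ the
transition density of a linear equation, dominates this bridge.

\paragraph{Example (Kolmogorov chains).}
Suppose that $x=(x^1,\dots,x^k)$ is split into blocks, and that near $o$ the equation is smooth
and reads
\[
\dd x^1_t=b^1(t,x_t)\dd t+\sigma^1(t,x_t)\dd w_t,\qquad
\dd x^j_t=b^j(t,x^{j-1}_t,\dots,x^k_t)\dd t\quad(2\le j\le k).
\]
Assume that $\sigma^1(o)$ and the matrices $B_j=\partial b^j/\partial x^{j-1}(o)$ are onto.
This includes Langevin equations with multiplicative noise. As in \cite{DM}, we linearise
along a smooth curve $\vartheta$ such that $\vartheta_T=v$ and
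$\dot\vartheta_t=b(t,\vartheta_t)$ for $t$ near $T$. Put $z=x-\vartheta_t$, and give the
$j$-th block the degree $2j-1$. For $j\ge2$,
\[
V_0z^j=b^j(t,\vartheta_t+z)-b^j(t,\vartheta_t)=B_jz^{j-1}+(\mbox{terms of order}\ge2j-2).
\]
Hence $\hat\sigma=\sigma(o)$ and $\hat b=Bz$, where $B$ has the subdiagonal blocks $B_j$ and is
zero elsewhere. By surjectivity, Assumption 3.1 holds and the coordinates are adapted. The
density $g(s,\cdot)$ is centred Gaussian, with covariance
$\int_0^se^{-rB}a(o)e^{-rB^*}\dd r$.

The function $\tilde h(t,x)=g(T-t,x-\vartheta_t)$ is the transition density to $(T,v)$ of the
linear equation with drift $\dot\vartheta_t+B(x-\vartheta_t)$ and diffusion coefficient
$\sigma(o)$. So $\tilde\theta=\sigma^*\nabla\log\tilde h$ defines a guided proposal in the
sense of \cite{SMZ,BMS}.

\begin{proposition}\label{chain}
In this example, assume that $\tilde\theta$ is admissible. Then $\Psi^{\tilde h}_t$ converges
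in $L^1(P^{\tilde\theta})$ to a limit $\tilde\Psi$, and
$\mu=\tilde h(0,u)\tilde\Psi P^{\tilde\theta}$.
\end{proposition}

\bpr
Let $H=\{x_T=v,\ \gamma(t,x_t)\to\infty\}$; this event carries $\mu$. Near $o$ we have
$\gamma=\tilde h$. On $H$, (\ref{bound}) thus gives
$|\A\tilde h/\tilde h|(t,x_t)\le2C_0s^{-3/4}$ for $t$ near $T$. So
$\tilde\Psi=1_H\lim\Psi^{\tilde h}_t$ is well defined and finite. By (\ref{psi}), on $H$,
\[
\frac{\dd Q}{\dd P^{\tilde\theta}}\Big|_{\F_t}
=\frac{G(t,x_t)}{\tilde h(t,x_t)}\,\frac{\tilde h(0,u)\Psi^{\tilde h}_t}{G(0,u)\Psi^G_t}
\longrightarrow\frac{\tilde h(0,u)\tilde\Psi}{G(0,u)\Psi^G_T}<\infty .
\]
The formula for $\mu$ now follows from (\ref{leb}) and (\ref{mugen}). Since
$\tilde h-\gamma\to0$ uniformly as $t\to T$,
\[
\tilde h(0,u)E^{\tilde\theta}[\Psi^{\tilde h}_t]=E[\tilde h(t,x_t)]\longrightarrow p
=\tilde h(0,u)E^{\tilde\theta}[\tilde\Psi].
\]
Also $E^{\tilde\theta}[(\tilde\Psi-\Psi^{\tilde h}_t)^+]\to0$ by dominated convergence. These
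two facts give the convergence in $L^1$.
\epr

\section{$a(T,v)$ invertible, measurable $b$}

\subsection{Unbounded coefficients}

We now drop all differentiability.

\medskip
{\bf Assumption 4.1} The matrix $a(T,v)$ is invertible and, near $(T,v)$,
\[
\|a(t,x)-a(T,v)\|\le\omega_0(T-t+|x-v|^2),
\]
where $\omega_0$ is nondecreasing and $\int_0^1\omega_0(r)\dd r/r<\infty$.
\medskip

After an affine change of variables, we suppose in this section that $v=0$ and $a(T,0)=I$.
Lemma \ref{ball} below allows ellipsoids in (\ref{mu}), so this change only multiplies $\mu$
by a determinant.

We first regularise $\omega_0$. Let $\mathcal D=[0,T)\times\{|x|\le2\}$, or
$\mathcal D=[0,T)\times\R^d$ if $b$ and $\sigma$ are bounded. Modifying $\omega_0$ away from
$0$ and adding $1\wedge\sqrt r$, we may assume that $\omega_0$ is bounded, that
$\omega_0(r)\ge1\wedge\sqrt r$, and that the inequality of Assumption 4.1 holds on
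$\mathcal D$. Put
\[
\omega(r)=\int_0^\infty\frac{\omega_0(r\tau)\,\dd\tau}{\sqrt\tau\,(1+\tau)}
=\int_0^\infty\frac{\sqrt r\,\omega_0(\tau)\,\dd\tau}{\sqrt\tau\,(r+\tau)} .
\]
The first expression shows that $\omega$ is bounded, nondecreasing, and at least $\omega_0$.
The second shows that it is smooth on $(0,\infty)$, and that
\begin{equation}\label{omega}
0\le r\omega'\le\omega/2,\qquad r^2|\omega''|\le C\omega,\qquad
\int_0^1\omega(r)\frac{\dd r}r
\le\int_0^\infty\omega_0(\tau)\Big(\frac\pi\tau\wedge\frac2{\tau^{3/2}}\Big)\dd\tau<\infty .
\end{equation}
Any bounded smooth $\omega\ge\omega_0$ which satisfies the first two conditions and the Dini
condition would do. For instance, if $a$ is Lipschitz, one can take
$\omega(r)=C\sqrt{r/(1+r)}$. Note that $\omega(r)/\sqrt r$ is nonincreasing.

Set $\eta=1/(1+2\omega)$ and $\xi=x/\sqrt s$. We use a Gaussian kernel with slightly widened
tails:
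\[
\Gamma(t,x)=(2\pi s)^{-d/2}\exp\Big\{-\frac{|x|^2}{2s}\,\eta(s+|x|^2)\Big\}.
\]
Then $\nabla\log\Gamma=-kx/s$, where $k(t,x)=\eta(s+|x|^2)+|x|^2\eta'(s+|x|^2)$.

\begin{lemma}\label{super}
On $\mathcal D$, we have $c\le k\le1$, $\|ka-I\|\le C\omega(s)(1+|\xi|)$, and
\begin{equation}\label{sup}
-C\,\frac{\omega(s)}s(1+|\xi|)^3\le\frac{\A\Gamma}{\Gamma}\le C\,\frac{\omega(s)}s .
\end{equation}
The upper bound also holds for $\Gamma_\varepsilon(t,x)=\Gamma(t-\varepsilon,x)$, uniformly in
$\varepsilon\in[0,1]$.
\end{lemma}

\bpr
When no argument is shown, $\omega$ and $\eta$ are evaluated at $r=s+|x|^2$. We have
$c\sqrt s\le\omega\le\omega(s)(1+|\xi|)$. By (\ref{omega}), $0\le-r\eta'\le\eta/2$ and
$r|\eta'|+r^2|\eta''|\le C\omega$. Hence $\eta/2\le k\le\eta$, $k=1+O(\omega)$ and
$s\nabla^2\log\Gamma=-I+O(\omega)$. The bounds on $k$ and $ka$ follow.

In $s\A\Gamma/\Gamma$, the term $d/2$ coming from $s^{-d/2}$ cancels
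$\frac s2\mathrm{tr}(a\nabla^2\log\Gamma)$ up to $O(\omega)$. The drift contributes
$O(|x|)=O(\omega|\xi|)$. Therefore
\[
s\,\frac{\A\Gamma}\Gamma=\frac12\big(k^2\xi^*a\xi-\eta|\xi|^2\big)+O\big(\omega\,(1+|\xi|)\big).
\]
The first term is $O(\omega|\xi|^2)$, which gives the lower bound. Moreover,
$k^2(1+\omega)-\eta\le-\eta^2\omega$, so that
\[
s\,\A\Gamma/\Gamma\le\omega\,(C+C|\xi|-c|\xi|^2)\le C\omega(s).
\]
For $\Gamma_\varepsilon$, the same computation applies with $s+\varepsilon$ in place of $s$,
since $\|a-I\|\le\omega(s+\varepsilon+|x|^2)$. We then use
$\omega(s+\varepsilon)/(s+\varepsilon)\le\omega(s)/s$.
\epr

Let $0\le\chi(x)\le1$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The
functions $\Gamma_\varepsilon$ and $\nabla\Gamma_\varepsilon$ are uniformly bounded for
$1\le|x|\le2$. Hence
\begin{equation}\label{cut}
\A(\chi\Gamma_\varepsilon)\le C\,\frac{\omega(s)}s\,(1+\chi\Gamma_\varepsilon),
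\qquad0\le\varepsilon\le1 .
\end{equation}
In the Appendix we deduce the following from (\ref{cut}).

\begin{lemma}\label{ball}
Let $t_0<T$, and let $f$ be bounded and $\F_{t_0}$-measurable. The limit
$\Lambda(f)=\lim_{t\to T}E[f\,(\chi\Gamma)(t,x_t)]$ exists and is finite. For every
$\phi\in C_c^\infty(\R^d)$,
\[
\lim_{r\to0}r^{-d}E[f\,\phi(x_T/r)]=\Lambda(f)\int\phi .
\]
\end{lemma}

\begin{theorem}\label{local}
Under Assumption 4.1, Theorem \ref{girsanov} applies to $\gamma=\chi\Gamma$. Thus the pinned
measure exists, and (\ref{formula}) holds with a bounded weight.
\end{theorem}

\bpr
Hypothesis (a) holds because $\eta\ge c$, and (c) is (\ref{cut}) with $\varepsilon=0$. For
(b) we may take $f\ge0$. We then apply Lemma \ref{ball} to smooth approximations of the
indicator of the unit ball, from above and from below.
\epr

{\bf Remark.} No weaker modulus of continuity suffices, as an operator of Gilbarg--Serrin type
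\cite{GS} shows. Let $\omega_0\le1$ be continuous and nondecreasing, with $\omega_0(0)=0$ and
$\int_0^1\omega_0(r)\dd r/r=\infty$. Take $d=3$, $b=0$, $u=v=0$ and
$a(x)=I+\omega_0(|x|^2)xx^*/|x|^2$. Then $R=|x|$ is a diffusion with generator
$\frac12(1+\omega_0(r^2))\partial_r^2+r^{-1}\partial_r$, for which $0$ is an entrance
boundary. Its speed measure is
\[
\pi(\dd r)=\frac{r^2}{1+\omega_0(r^2)}
\exp\Big\{\int_r^1\frac{2\omega_0(\tau^2)}{1+\omega_0(\tau^2)}\frac{\dd\tau}\tau\Big\}\dd r .
\]
So $\pi([0,1])<\infty$, and $r^{-3}\pi([0,r])\to\infty$ as $r\to0$. Reversibility and
stochastic monotonicity give, for $r\le1$,
\[
\pi([0,r])\,P(R_T\le1\,|\,R_0=1)\le\pi([0,1])\,P(R_T\le r\,|\,R_0=0).
\]
Hence the limit (\ref{mu}) is infinite for $f=1$.

\subsection{Bounded coefficients}

In the setting of \cite[Theorem 5]{DH}, the cut-off and the added constant can be removed.
Then every simulated path reaches $v$ and has a positive weight.

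\medskip
{\bf Assumption 4.2} Assumption 4.1 holds, $b$ and $\sigma$ are bounded, and $a\ge cI$.

\begin{theorem}\label{global}
Let Assumption 4.2 hold, and let $y$ solve
\begin{equation}\label{eqy2}
\dd y_t=b(t,y_t)\dd t-(ka)(t,y_t)\frac{y_t}{T-t}\dd t+\sigma(t,y_t)\dd w_t,\qquad y_0=u .
\end{equation}
Then $y_T=0$ a.s., $p>0$, and
\[
p\,E[f(x)\,|\,x_T=0]=\Gamma(0,u)\,E[f(y)\Psi_T^\Gamma(y)],\qquad
0<\Psi^\Gamma_T(y)\le C\quad\mbox{a.s.}
\]
Moreover, $P^v$ is equivalent to each of the two proposals of \cite{DH}, whose drifts are
$b-x/(T-t)$ and $-x/(T-t)$.
\end{theorem}

\bpr
The three drifts can be written $b+\sigma\theta$, with $\theta$ admissible. Each has the form
$\beta-Mx/s$, where $\beta$ is bounded and $M$ is $ka$ or $I$. Thus $M\ge cI$, and $M\to I$ at
$(T,0)$. Put $\xi_t=y_t/\sqrt s$ and $W_t=(1+|\xi_t|^2)^2$. We claim that, for each of the
three equations,
\begin{equation}\label{claim}
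y_t\to0\qquad\mbox{and}\qquad\int_0^T\frac{\omega(s)}s\,W_t\,\dd t<\infty\qquad\mbox{a.s.}
\end{equation}
We use the following fact. Let a nonnegative It\^o process on $[0,T)$ have drift $D$, with
$\int_0^TD^+\dd t<\infty$ a.s. Its local martingale part is then pathwise bounded below, so it
converges. Hence $\int_0^T|D|\dd t<\infty$, and the process converges.

The drift of $|y_t|^2$ is at most $C-c|y_t|^2/s$. So $|y_t|^2$ converges and
$\int_0^T|y_t|^2\dd t/s<\infty$, which forces $y_t\to0$. After some random time we therefore
have $M\ge\frac34I$ and $|y_t|\le1$. The drift of $|\xi_t|^2$ is then
\[
s^{-1}\big(|\xi_t|^2-2\xi_t^*M\xi_t+2y_t\cdot\beta+\mathrm{tr}\,a\big)
\le s^{-1}\big(C-\tfrac12|\xi_t|^2\big),
\]
and that of $W_t$ is at most $s^{-1}(C-W_t/2)$. Since $\omega(s)$ decreases with $t$, the
drift of $\omega(s)W_t$ is eventually at most $s^{-1}\omega(s)(C-W_t/2)$. A second application
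of the fact proves (\ref{claim}).

Let $y$ solve (\ref{eqy2}). By (\ref{sup}) and (\ref{claim}), $\Psi^\Gamma_t(y)$ is bounded by
a constant and has a positive limit. For $f$ bounded and $\F_{t_0}$-measurable, and $t\ge t_0$,
(\ref{psi}) gives
\[
E[f(x)\Gamma(t,x_t)]=\Gamma(0,u)E[f(y)\Psi^\Gamma_t(y)].
\]
The left side tends to $\mu(f)$ by Theorem \ref{local}, since $(1-\chi)\Gamma\to0$ uniformly.
Bounded convergence yields the formula, and $p>0$.

Finally, let $\theta$ correspond to (\ref{eqy2}), and $\theta'$ to one of the other two drifts.
By ellipticity and Lemma \ref{super},
\[
|\theta-\theta'|^2\le C+C\|ka-I\|^2|\xi|^2/s\le C+C\,\omega(s)(1+|\xi|^2)^2/s .
\]
By (\ref{claim}), this is a.s. integrable in time under both laws. They are equivalent by
(\ref{leb}).
\epr

{\bf Remark.} For $d=1$ and $b=\sigma=1$, the weight of \cite[Theorem 5]{DH} is
$\exp\{-\int_0^T(y_t-v)\dd t/s\}=\exp\{v-u-T-w_T\}$. It is thus unbounded even for constant
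coefficients.

\section{Appendix}

\noindent{\sc Proof of Lemma \ref{chart}: }
The only bracket with a $\partial_t$ component is $V_0$, so the others span $\{0\}\times\R^d$
at $o$. Choose among them $Y_1,\dots,Y_d$, of weights $n_1,\dots,n_d$, such that for every $q$
the vectors $Y_j(o)$ with $n_j\le q$ form a basis of the span at $o$ of the brackets of weight
$\le q$ other than $V_0$. Put $Y_0=-V_0$, $n_0=2$, and
\[
\Phi(s,z)=e^{z_dY_d}\circ\cdots\circ e^{z_1Y_1}\circ e^{sY_0}(o).
\]
This is a local diffeomorphism, and its time component is $T-s$. It defines our coordinates.
Differentiating successively in $z_d,\dots,z_1,s$, we get, for smooth $\phi$,
\begin{equation}\label{taylor}
\partial_s^{\alpha_0}\partial_{z_1}^{\alpha_1}\cdots\partial_{z_d}^{\alpha_d}(\phi\circ\Phi)(0)
=Y_0^{\alpha_0}Y_1^{\alpha_1}\cdots Y_d^{\alpha_d}\phi(o).
\end{equation}

We claim that $\phi$ has order $\ge q$ if and only if $X_1\cdots X_r\phi(o)=0$ for all
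$r\ge0$ and all brackets $X_1,\dots,X_r$ of total weight $<q$. The condition is sufficient by
(\ref{taylor}). We prove that it is necessary by induction on $r$, the case $r=0$ being clear.
Exchanging two adjacent factors produces a product of $r-1$ brackets with the same total
weight, which vanishes on $\phi$ at $o$. So the factors may be permuted freely. The leftmost
factor enters only through its value at $o$, so it may be replaced by a linear combination of
fields $Y_j$, $j\ge0$, of no greater weight. We do this for each factor in turn, and then
sort the factors. The result is a combination of terms (\ref{taylor}) of weight $<q$, and
these vanish.

By the claim, a bracket of weight $\ell$ lowers orders by at most $\ell$. In particular
$V_iz_j$ has order $\ge n_j-\ell_i$. For a bracket $X$ of weight $\ell$, let $\hat X$ be the
part of its Taylor series which lowers degrees by exactly $\ell$. Comparing degrees, we have
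$\widehat{[X,X']}=[\hat X,\hat X']$. So $\hat Y_j$ is a bracket of the $\hat V_i$. For $j\ge1$,
$Y_j(o)=\partial_{z_j}$, and this constant field lowers degrees by exactly $n_j$. Hence
$\hat Y_j(0)=\partial_{z_j}$. Together with $\hat V_0(0)$, these vectors span $\R^{1+d}$.
\epr

\noindent{\sc Proof of Lemma \ref{density}: }
\emph{Step 1: $\zeta_1$ is nondegenerate in Malliavin's sense.} We follow the usual
probabilistic proof of H\"ormander's theorem \cite[Section 2.3]{Nua}, giving the details because
the coefficients are unbounded and depend on time. The Jacobian $J_s$ of the flow of
(\ref{model}) is triangular with unit diagonal, once the $n_j$ are sorted. The entries of
$\zeta_s$, $J_s$ and $J_s^{-1}$ are finite combinations of iterated integrals. They belong to
$\mathbb D^\infty$, and their suprema on $[0,1]$ have all moments.

For a unit vector $e$ and a polynomial field $X$ with no $\partial_s$ component, put
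$U^X_s=e^*J_s^{-1}X(s,\zeta_s)$. The Malliavin matrix of $\zeta_1$ is $J_1\Sigma J_1^*$, where
$e^*\Sigma e=\sum_{i\ge1}\|U^{\hat V_i}\|^2$ and $\|\cdot\|$ is the norm of $L^2[0,1]$. The
Stratonovich drift of $(s,\zeta_s)$ is $-\hat V_0$, so
\[
\dd U^X=\Big(-U^{[\hat V_0,X]}+\frac12\sum_{i\ge1}U^{[\hat V_i,[\hat V_i,X]]}\Big)\dd s
+\sum_{i\ge1}U^{[\hat V_i,X]}\dd w^i .
\]
Call a family of events negligible if their probability is $O(\varepsilon^k)$ for every $k$,
uniformly in $e$. Norris's lemma \cite[Lemma 2.3.2]{Nua} concerns a process with
$\dd U=\alpha\,\dd s+\beta^*\dd w$, where $\alpha$ is itself an It\^o process. Suppose that
each moment of the suprema of $U$, $\alpha$, $\beta$ and the coefficients of $\alpha$ is
bounded uniformly in $e$. The lemma then says that
$\{\|U\|^2\le\varepsilon^{20},\ \|\alpha\|^2+\|\beta\|^2\ge\varepsilon\}$ is negligible.

This applies to every $U^X$. Outside a negligible event, if $\|U^X\|$ is bounded by a positive
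power of $\varepsilon$, then the same is true of $\|U^{[\hat V_i,X]}\|$ for $i\ge1$, then of
$\|U^{[\hat V_i,[\hat V_i,X]]}\|$, and then of $\|U^{[\hat V_0,X]}\|$. Since the coordinates
are adapted, a finite set $\mathcal X$ of fields obtained in this way from
$\hat V_1,\dots,\hat V_m$ spans $\R^d$ at $0$. So there is $\tau>0$ such that, outside a
negligible event, $e^*\Sigma e\le\varepsilon$ implies $\|U^X\|^2\le\varepsilon^\tau$ for all
$X\in\mathcal X$.

On the other hand, $|U_0^X|\ge c$ for some $X\in\mathcal X$. By the Burkholder and Markov
inequalities, $|U^X|\ge c/2$ on $[0,\varepsilon^{\tau/2}]$ outside a negligible event. For
small $\varepsilon$, this is incompatible with $\|U^X\|^2\le\varepsilon^\tau$. Thus
$\{e^*\Sigma e\le\varepsilon\}$ is negligible. As $\Sigma$ has all moments, so does
$(\det\Sigma)^{-1}$ \cite[Lemma 2.3.1]{Nua}. Since $\det J_1=1$, Step 1 is complete.

\medskip
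\emph{Step 2: the estimate.} For a nondegenerate $\zeta_1$, the integration by parts formula
\cite[Proposition 2.1.4]{Nua} provides, for each $F\in\mathbb D^\infty$ and each $\alpha$, a
variable $H_\alpha(F)\in\mathbb D^\infty$ such that
\[
E[\partial^\alpha\phi(\zeta_1)F]=E[\phi(\zeta_1)H_\alpha(F)],\qquad\phi\in C_b^\infty .
\]
Hence the measure $E[F;\zeta_1\in\dd z]$ has a rapidly decreasing Fourier transform, and a
smooth bounded density $g_F$. For $F=1$ this is $g_1$. For
$F=(-1)^{|\alpha|}(1+|\zeta_1|^2)^kH_\alpha(1)$, it is $(1+|z|^2)^k\partial^\alpha g_1$. Apply
H\"older's inequality to $E[F;\zeta_1\in B]$, and let the ball $B$ shrink to a point. We get
\begin{equation}\label{holder}
(1+|z|^2)^k|\partial^\alpha g_1|=|g_F|\le g_1^{\,1-\frac1{2N}}\,(g_{F^{2N}})^{\frac1{2N}}
\le Cg_1^{\,1-\frac1{2N}} .
\end{equation}
(This is a quantitative form of the known fact that such densities are flat at their zeros;
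compare \cite{BL}.)

By homogeneity, $(\delta_{1/\lambda}\zeta_{\lambda^2s})_{s\ge0}$ has the law of $\zeta$, which
gives the formula for $g$. Put $\xi=\delta_{1/\sqrt s}z$. Then $\rho/\sqrt s\le C(1+|\xi|^2)$,
$\partial^\alpha_zg=s^{-(N+n\cdot\alpha)/2}\partial^\alpha g_1(\xi)$ and $g_1(\xi)=s^{N/2}g$.
So (\ref{key}) follows from (\ref{holder}).

Finally, $\hat b$ and the $\hat\sigma_i$ are divergence free, since their $j$-th components do
not depend on $z_j$. The forward equation of (\ref{model}) is therefore
$\partial_sg=\hat b\cdot\nabla_zg+\frac12\sum_{i\ge1}\hat V_i^2g$, as stated.
\epr

\noindent{\sc Proof of Lemma \ref{ball}: }
By (\ref{cut}), It\^o's formula and Gronwall's lemma,
$E[(\chi\Gamma_\varepsilon)(t,x_t)]\le C$ for all $t<T$ and $\varepsilon\in[0,1]$. For
$\sqrt s\le R\le1$, take $\varepsilon=R^2-s$. Then $\chi\Gamma_\varepsilon\ge cR^{-d}$ on
$\{|x|\le R\}$, so $P(|x_t|\le R)\le CR^d$. This bound is trivial for $R\ge1$. Summing over
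dyadic shells, we get
\begin{equation}\label{shell}
E\big[R^{-d}(1+|x_t|/R)^{-d-1}\big]\le C\qquad\mbox{for all }R\ge\sqrt s .
\end{equation}

Let $q(t,x)=(2\pi s)^{-d/2}e^{-|x|^2/(2s)}$. For $0<r\le1$, let $q_r(t,\cdot)$ be the
convolution of $q(t,\cdot)$ with $r^{-d}\phi(\cdot/r)$, and put $R=\sqrt{s+r^2}$. Placing the
derivatives on the wider of the two factors, we find
\[
|\nabla^jq_r|\le CR^{-d-j}(1+|x|/R)^{-d-2},\qquad j=0,1,2 .
\]
Now $\A q_r=\frac12\mathrm{tr}((a-I)\nabla^2q_r)+b\cdot\nabla q_r$. We have
$\|a-I\|\le\omega(R^2)(1+|x|/R)$ for $|x|\le2$, and $R\le C\omega(R^2)$. The terms of
$\A(\chi q_r)$ which contain a derivative of $\chi$ are uniformly bounded. So (\ref{shell})
yields
\begin{equation}\label{dom}
E|\A(\chi q_r)(t,x_t)|\le C\,\omega(R^2)/R^2\le C\,\omega(s)/s .
\end{equation}
The same bound holds with $q$ in place of $q_r$. For small $r$, It\^o's formula gives
\[
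r^{-d}E[f\phi(x_T/r)]=E[f\,(\chi q_r)(t_0,x_{t_0})]
+\int_{t_0}^TE[f\,\A(\chi q_r)(t,x_t)]\dd t .
\]
For fixed $t<T$, $q_r$ and its derivatives converge uniformly to those of $q\int\phi$ as
$r\to0$. By (\ref{dom}) and dominated convergence, the right side tends to $\int\phi$ times the
finite quantity
\[
E[f\,(\chi q)(t_0,x_{t_0})]+\int_{t_0}^TE[f\,\A(\chi q)(t,x_t)]\dd t
=\lim_{t\to T}E[f\,(\chi q)(t,x_t)].
\]
It remains to replace $q$ by $\Gamma$. Since $\eta\ge c$,
\[
0\le\Gamma-q\le\tfrac12\big(1-\eta(s+|x|^2)\big)|\xi|^2\,\Gamma
\le C\,\omega(s)\,s^{-d/2}(1+|\xi|)^{-d-1}.
\]
By (\ref{shell}), $E[(\Gamma-q)(t,x_t)]\le C\omega(s)$, which tends to $0$.
\epr

\end{document}
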